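\documentclass[12pt,a4paper,twoside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\cf}{cf}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cat}{{}^{\frown}}

\begin{document}

\title[Singular incompactness for $\Hom$]
{A short proof of singular incompactness for $\Hom$}
\author{Claude}
\date{Autonomous unpublished manuscript}

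\begin{abstract}
Asgharzadeh, Golshani and Shelah used diamond principles to obtain a
$\chi$-free abelian group of singular cardinality which has trivial dual,
although none of its nonzero subgroups of smaller cardinality does. We give a
short proof of their theorem, in which the group is defined by explicit
generators and relations. The proof needs weaker hypotheses. For
$\chi=\aleph_1$ it works in ZFC at every singular strong limit cardinal with
no measurable cardinal below it, for instance at $\beth_\omega$ and
$\beth_{\omega_1}$.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

For an abelian group of singular cardinality, freeness is decided by the
subgroups of smaller cardinality. This is Shelah's Singular Compactness
Theorem \cite{Sh52}, which extends earlier work of Hill \cite{Hill} on small
cofinalities. One may ask whether the existence of a nonzero homomorphism to
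$\bbZ$ is decided in the same way. Following \cite{AGS}, we consider this
statement:
\begin{enumerate}
\item[$\Pr_\lambda$:] whenever $|G|=\lambda$ and $\Hom(H,\bbZ)\neq0$ for all
subgroups $0\neq H\subseteq G$ with $|H|<\lambda$, also $\Hom(G,\bbZ)\neq0$.
\end{enumerate}

At a regular $\lambda$, the $\lambda$-free indecomposable groups that Eklof and
Mekler \cite{EM77} obtained from diamond refute $\Pr_\lambda$. At a singular
$\lambda$ there are no such groups of size $\lambda$, by Shelah's theorem.
Nevertheless, Asgharzadeh, Golshani and Shelah proved the following.

\begin{theorem}[{\cite[Theorem 2.6]{AGS}}]\label{ags}
Let $\lambda$ be the limit of an increasing sequence
$\langle\lambda_i:i<\kappa\rangle$, and suppose that:
\begin{enumerate}
\item[(a)] $\lambda_i=\mu_i^+$ with $\mu_i$ regular, for all $i<\kappa$;
\item[(b)] $\kappa$ and $\chi$ are regular and
$\aleph_0<\kappa\leq\chi<\lambda_0$;
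\item[(c)] each $\diamondsuit_{S_i}$ holds, for some non-reflecting stationary
$S_i\subseteq S^{\lambda_i}_{\aleph_0}$;
\item[(d)] each $\diamondsuit_{T_i}$ holds, for some non-reflecting stationary
$T_i\subseteq S^{\mu_i}_{\aleph_0}$;
\item[(e)] no cardinal $\leq\lambda$ is measurable.
\end{enumerate}
Then some $\chi$-free group of cardinality $\lambda$ is a counterexample to
$\Pr_\lambda$.
\end{theorem}

Their proof builds a chain of groups by two nested transfinite recursions, and
keeps track of the entire dual of each group along a tree without cofinal
branches. We avoid the recursions, and we never compute a nonzero dual. What we
prove is the following, from which Theorem~\ref{ags} is immediate.

\begin{theorem}\label{mt}
Let $\lambda$ be a singular strong limit cardinal with no measurable cardinal
below it.
\begin{enumerate}
\item[(1)] Some $\aleph_1$-free group of cardinality $\lambda$ is a
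counterexample to $\Pr_\lambda$.
\item[(2)] If $\mu<\lambda$ is regular and uncountable, and $\diamondsuit_S$
holds for some non-reflecting stationary $S\subseteq S^\mu_{\aleph_0}$, then
the counterexample can be taken $\mu$-free.
\end{enumerate}
\end{theorem}

The idea is to use one fixed group $B$, with an element $b$ on which all
homomorphisms to $\bbZ$ vanish, and with $B/\bbZ b$ almost free and
torsionless. Gluing $B$ to another group by identifying $b$ with an element $r$
imposes the equation $f(r)=0$ on homomorphisms $f$, without collapsing anything.
In this way we impose on a free group $\lambda$ equations which together force
$f(c)=0$ for a certain element $c$, while any fewer than $\lambda$ of them allow
$f(c)=1$. Copies of the resulting group are then glued to one another so that
every generator plays the role of $c$.

The ingredients have a long history. The group $B$ is a ladder system group,
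made non-split by prediction as in Shelah's work on the Whitehead problem
\cite{Sh44}; see \cite{EM02}. Push-outs are also used in \cite{AGS} to
obstruct homomorphisms. The use of \L o\'s's theorem to obtain incompactness
for duals comes from the study of radicals; see Dugas--G\"obel \cite{DG},
Eda--Abe \cite{EA} and Bagaria--Magidor \cite{BM}. \v{S}aroch \cite{Sar} phrases
it in terms of linear equations, using reduced powers of $\bbZ$ with trivial
dual whose small subgroups are torsionless. The present argument combines these
ideas so that the group has size exactly $\lambda$ and is almost free. The only
substantial result quoted in the proofs of Theorems~\ref{ags} and~\ref{mt} is
\L o\'s's theorem.

\section{Preliminaries}

This section fixes terminology and constructs the group $B$. By a group we mean
an abelian group.

\begin{notation}
For a set $I$ and $\alpha\in I$, let $e_\alpha\in\bbZ^I$ be the $\alpha$-th unit
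vector. The additive group of $2$-adic integers is denoted by $J_2$. A
\emph{tail} of a sequence $\eta$ of length $\omega$ is a set of the form
$\{\eta(k):k\geq n\}$.
\end{notation}

\begin{definition}
Let $\chi$ and $\mu$ be uncountable cardinals, with $\mu$ regular.
\begin{enumerate}
\item[(a)] A group is \emph{$\chi$-free} if its subgroups of size $<\chi$ are
free, and \emph{torsionless} if it embeds in a power $\bbZ^I$. Both properties
pass to subgroups and to direct sums.
\item[(b)] $S^\mu_{\aleph_0}$ is the set of ordinals below $\mu$ of cofinality
$\aleph_0$. A set $S\subseteq\mu$ is \emph{non-reflecting} if every
$\gamma<\mu$ of uncountable cofinality has a club disjoint from $S$.
\item[(c)] We use $\diamondsuit_S$ in its usual form for functions: there are
$h_\delta:\delta\to\bbZ$, for $\delta\in S$, such that each $g:\mu\to\bbZ$
satisfies $g{\restriction}\delta=h_\delta$ for stationarily many $\delta\in S$.
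It implies $2^\theta\leq\mu$ for all $\theta<\mu$, since every function
$\theta\to\bbZ$ is then a restriction of some $h_\delta$.
\end{enumerate}
\end{definition}

\begin{fact}[\L o\'s; see {\cite[Section III.3]{EM02}} or
{\cite[Section 13.2]{Fuchs}}]\label{los}
If no cardinal $\leq|I|$ is measurable, then a homomorphism $\bbZ^I\to\bbZ$
which vanishes on every $e_\alpha$ is zero.
\end{fact}

The next lemma is well known. We include its proof for completeness.

\begin{lemma}\label{tails}
Let $\mu$ be regular and uncountable and let $S\subseteq S^\mu_{\aleph_0}$ be
non-reflecting. For $\delta\in S$, let $\eta_\delta:\omega\to\delta$ be strictly
increasing and cofinal. Then any fewer than $\mu$ of the $\eta_\delta$ have
pairwise disjoint tails.
\end{lemma}

\begin{proof}
We show by induction on $\gamma<\mu$ that, for all $\beta<\gamma$, the
$\eta_\delta$ with $\delta\in S\cap(\beta,\gamma]$ have pairwise disjoint tails
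contained in $(\beta,\gamma)$. The successor step is trivial, as $S$ consists of
limit ordinals.

Let $\gamma$ be a limit ordinal. Choose a strictly increasing continuous
sequence $\langle\gamma_\xi:\xi<\cf(\gamma)\rangle$ cofinal in $\gamma$, with
$\gamma_0=\beta$ and $\gamma_\xi\notin S$ for limit $\xi$. This is possible
because $S$ is non-reflecting. The intervals $(\gamma_\xi,\gamma_{\xi+1}]$ are
disjoint and cover $S\cap(\beta,\gamma)$, and we apply the induction hypothesis
to each of them. If $\gamma\in S$, we add a tail of $\eta_\gamma$ above $\beta$
and shorten the other tails so that they miss it. We can do so because
$\eta_\gamma$ has only finitely many values below each $\delta<\gamma$.
\end{proof}

\begin{definition}
A \emph{$\chi$-block} is a group $B$ with an element $b$ of infinite order such
that:
\begin{enumerate}
\item[$(\alpha)$] $f(b)=0$ for every $f\in\Hom(B,\bbZ)$;
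\item[$(\beta)$] $B/\bbZ b$ is $\chi$-free and torsionless.
\end{enumerate}
\end{definition}

\begin{lemma}\label{block}
\begin{enumerate}
\item[(1)] There is an $\aleph_1$-block of size at most $2^{\aleph_0}$.
\item[(2)] If $\mu$ is regular and uncountable, and $\diamondsuit_S$ holds for a
non-reflecting stationary $S\subseteq S^\mu_{\aleph_0}$, then there is a
$\mu$-block of size at most $\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (1) put $\chi=\aleph_1$, $\mu=\aleph_0$ and $S=\bbZ^\omega$. In case (2)
put $\chi=\mu$. In both cases there are injections $\eta_s:\omega\to\mu$ and
functions $g_s:\omega\to\bbZ$, for $s\in S$, such that:
\begin{enumerate}
\item[(i)] any fewer than $\chi$ of the $\eta_s$ have pairwise disjoint tails;
\item[(ii)] for every $g:\mu\to\bbZ$ there is $s\in S$ with $g\circ\eta_s=g_s$.
\end{enumerate}
In case (2), take $\eta_\delta$ as in Lemma~\ref{tails} and
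$g_\delta=h_\delta\circ\eta_\delta$. In case (1), let the $\eta_s$ enumerate
$2^{\aleph_0}$ almost disjoint infinite subsets of $\omega$, and put
$g_s=s\circ\eta_s$. Here (ii) holds with $s=g$. For (i), list countably many of
the sets in order type at most $\omega$, and choose a tail of each that misses
its finitely many predecessors.

The group $J_2$ is uncountable and torsion-free. So for each $s\in S$ we can
choose $\varepsilon_s=\sum_k2^k\varepsilon_s(k)\in J_2$, with digits
$\varepsilon_s(k)\in\{0,1\}$, such that
\begin{equation}\label{avoid}
\sum_{k<\omega}2^kg_s(k)+m\varepsilon_s\notin\bbZ
\qquad\text{for all integers }m\neq0.
\end{equation}
Let $B$ be the subgroup of $J_2\oplus\bbZ^\mu$ generated by
\[
b=(1,0),\qquad x_\alpha=(0,e_\alpha),\qquad
y_{s,n}=\sum_{k\geq n}2^{k-n}\bigl(x_{\eta_s(k)}+\varepsilon_s(k)b\bigr),
\]
where $\alpha<\mu$, $s\in S$ and $n<\omega$. The series is summed $2$-adically
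in $J_2$ and coordinatewise in $\bbZ^\mu$. Then $|B|\leq\mu+|S|$, and
\begin{equation}\label{rel}
y_{s,n}=2y_{s,n+1}+x_{\eta_s(n)}+\varepsilon_s(n)b .
\end{equation}

To check $(\alpha)$, let $f\in\Hom(B,\bbZ)$. By (ii), there is $s$ with
$f(x_{\eta_s(k)})=g_s(k)$ for all $k$. Iterating \eqref{rel} and passing to the
limit in $J_2$, we get
\[
f(y_{s,0})=\sum_{k<\omega}2^kg_s(k)+f(b)\varepsilon_s .
\]
The left side is an integer, so $f(b)=0$ by \eqref{avoid}.

To check $(\beta)$, let $p:B\to\bbZ^\mu$ be the projection. For $U\subseteq S$
of size $<\chi$, let $B_U$ be generated by $b$, all the $x_\alpha$, and the
$y_{s,n}$ with $s\in U$. Choose pairwise disjoint tails
$\{\eta_s(k):k\geq n_s\}$ for $s\in U$, and put
\[
Y=\{y_{s,n}:s\in U,\ n\geq n_s\}\cup
\{x_\alpha:\alpha\text{ lies in none of these tails}\}.
\]
Then $Y\cup\{b\}$ generates $B_U$, since \eqref{rel} yields first the missing
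$x_\alpha$ and then the missing $y_{s,n}$. Moreover, the family
$\langle p(y):y\in Y\rangle$ is linearly independent. Indeed, the tails are
disjoint, and $p(y_{s,n})$ has support $\{\eta_s(k):k\geq n\}$, which strictly
decreases with $n$. Hence $p(B_U)$ is free and $B_U\cap\Ker p=\bbZ b$. Every
subset of $B$ of size $<\chi$ lies in some $B_U$. Therefore
$B/\bbZ b\cong p(B)\subseteq\bbZ^\mu$, and this group is $\chi$-free.
\end{proof}

\section{Annihilating $\Hom(G,\bbZ)$}

We now show that a single block is enough to produce the counterexample.

\begin{theorem}\label{main}
Assume that:
\begin{enumerate}
\item[(a)] $\lambda$ is a singular strong limit cardinal;
\item[(b)] no cardinal below $\lambda$ is measurable;
\item[(c)] $\aleph_0<\chi<\lambda$, and $(B,b)$ is a $\chi$-block with
$|B|\leq\lambda$.
\end{enumerate}
Then there is a $\chi$-free group $G$ of cardinality $\lambda$ such that
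$\Hom(G,\bbZ)=0$, while $\Hom(H,\bbZ)\neq0$ for every nonzero subgroup $H$ of
cardinality $<\lambda$.
\end{theorem}

\begin{proof}
There are four stages. Stage (A) supplies the equations, and Stage (B) imposes
them on a free group. Stage (C) defines $G$ and shows that its dual is trivial.
Stage (D) treats the small subgroups.

\medskip\noindent
\underline{Stage (A)}: Let $\kappa=\cf(\lambda)$, and partition $\lambda$ into
nonempty sets $I_i$, $i<\kappa$, each of size $<\lambda$. Inside $\bbZ^\lambda$,
let $P_i\cong\bbZ^{I_i}$ consist of the functions that vanish outside $I_i$, and
let $P_*\cong\bbZ^\kappa$ consist of those that are constant on every $I_i$. Put
\[
P:=P_*+\sum_{i<\kappa}P_i .
\]
This group contains all the $e_\alpha$ and the constant function $\one$. By (a),
$|P|\leq\lambda$.

\begin{claim}\label{cP}
A homomorphism $f:P\to\bbZ$ which vanishes on every $e_\alpha$ is zero.
\end{claim}

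Indeed, $f$ vanishes on each $P_i$ by Fact~\ref{los}. In particular it vanishes
on the characteristic functions of the sets $I_i$. These are the unit vectors of
$P_*$, so $f$ vanishes on $P_*$ by Fact~\ref{los} again.

\medskip\noindent
\underline{Stage (B)}: Let $F$ be the free group with basis $\{[u]:u\in P\}$, and
let $\pi:F\to P$ send $[u]$ to $u$. Put
\[
c:=[\one],\qquad R:=\{r\in F:\pi(r)\text{ has finite support}\}.
\]
For each $r\in R$ take a copy $(B_r,b_r)$ of $(B,b)$, and define
\[
C:=\Bigl(F\oplus\bigoplus_{r\in R}B_r\Bigr)\Big/\langle\, r-b_r:r\in R\,\rangle .
\]
Then $|C|\leq\lambda$. For $X\subseteq R$, let $C_X$ be the image of
$F\oplus\bigoplus_{r\in X}B_r$ in $C$. The $B_r$-coordinate of a combination
$\sum m_r(r-b_r)$ is $-m_rb_r$, which is zero only if $m_r=0$. Hence
\begin{equation}\label{CX}
C_X\cong\Bigl(F\oplus\bigoplus_{r\in X}B_r\Bigr)\Big/
\langle\, r-b_r:r\in X\,\rangle .
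\end{equation}
Taking $X=\emptyset$, we may regard $F$ as a subgroup of $C$. The quotient $C/F$
is a direct sum of copies of $B/\bbZ b$, so it is $\chi$-free and torsionless.

\begin{claim}\label{cC}
\begin{enumerate}
\item[(1)] Every homomorphism $C\to\bbZ$ vanishes at $c$.
\item[(2)] If $D$ is a subgroup of $C$ with $c\in D$ and $|D|<\lambda$, then
$D=\bbZ c\oplus E$ for some subgroup $E$.
\end{enumerate}
\end{claim}

For (1), let $f\in\Hom(C,\bbZ)$. By clause $(\alpha)$ in the definition of a
block, $f(r)=f(b_r)=0$ for all $r\in R$. Since $R$ contains $\Ker\pi$ and every
$[e_\alpha]$, the restriction $f{\restriction}F$ factors through a homomorphism
$P\to\bbZ$ that vanishes on every $e_\alpha$. By Claim~\ref{cP},
$f{\restriction}F=0$.

For (2), choose $X\subseteq R$ of size $<\lambda$ with $D\subseteq C_X$. The
finite supports of the $\pi(r)$, $r\in X$, do not cover $\lambda$. Pick
$\alpha<\lambda$ outside all of them. Put $\varphi(v)=\pi(v)(\alpha)$ for
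$v\in F$, and $\varphi=0$ on $B_r$ for $r\in X$. By \eqref{CX}, this defines a
homomorphism $\varphi:C_X\to\bbZ$. As $\varphi(c)=1$, we can take
$E=D\cap\Ker\varphi$.

\medskip\noindent
\underline{Stage (C)}: Let $\cT=C^{<\omega}$ be the set of finite sequences of
elements of $C$. For each $t\in\cT$ take a copy $C_t$ of $C$. We write $d_t$ and
$D_t$ for the copies in $C_t$ of an element $d$ and a subgroup $D$. Define
\[
W:=\bigoplus_{t\in\cT}C_t,\qquad
N:=\langle\, c_{t\cat d}-d_t:t\in\cT,\ d\in C\,\rangle,\qquad G:=W/N .
\]
Thus, at every element of every copy of $C$, a further copy is attached by its
element $c$. Clearly $|G|\leq\lambda$.

Let $f:W\to\bbZ$ be a homomorphism that vanishes on $N$. By
Claim~\ref{cC}(1), $f(c_t)=0$ for all $t\in\cT$. Hence
$f(d_t)=f(c_{t\cat d})=0$ for all $t$ and $d$. This proves that
$\Hom(G,\bbZ)=0$.

\medskip\noindent
\underline{Stage (D)}: The remaining properties of $G$ come from the next claim.

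\begin{claim}\label{cG}
The group $G$ is nonzero, and every subgroup $H\subseteq G$ of size $<\lambda$
embeds in $W$.
\end{claim}

Each element of $G$ is represented by a finite sum of elements $d_t$, and such a
sum mentions only finitely many elements of $C$. So there is a subgroup
$D\subseteq C$, with $c\in D$ and $|D|<\lambda$, such that $H$ lies in the image
of $\bigoplus_{t\in D^{<\omega}}D_t$. By Claim~\ref{cC}(2), write
$D=\bbZ c\oplus E$. Put
\[
V:=\bbZ c_\emptyset\oplus\bigoplus_{t\in D^{<\omega}}E_t\ \subseteq\ W .
\]

First, $D_t\subseteq V+N$ for all $t\in D^{<\omega}$, by induction on the length
of $t$. This is clear for $t=\emptyset$. The step from $t$ to $t\cat d$ holds
because $c_{t\cat d}\equiv d_t$ modulo $N$ and $E_{t\cat d}\subseteq V$.

Second, $V\cap N=0$. Given a nonzero element $w$ of $N$, write it as a finite
sum $\sum m_{t\cat d}\,(c_{t\cat d}-d_t)$, and choose a sequence
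$s\neq\emptyset$ of maximal length with $m_s\neq0$. The $s$-coordinate of $w$ is
$m_sc_s$, which does not belong to $E_s$. So $w\notin V$.

Therefore $H\subseteq(V+N)/N\cong V\subseteq W$. Since $V\neq0$, we also get
$G\neq0$, and the claim is proved.

\medskip
Now let $H$ be a nonzero subgroup of $G$ of size $<\lambda$. By Claim~\ref{cG},
we may view it as a subgroup of $W$. The group $H_0:=H\cap\bigoplus_tF_t$ is
free. The quotient $H/H_0$ embeds in a direct sum of copies of $C/F$, so it is
torsionless and $\chi$-free. Either $H=H_0$ is free, or $H$ has the nonzero
torsionless quotient $H/H_0$. In both cases $\Hom(H,\bbZ)\neq0$. If moreover
$|H|<\chi$, then $H/H_0$ is free, and so is $H\cong H_0\oplus H/H_0$. Thus $G$
is $\chi$-free.

Finally, $G$ is nonzero and has trivial dual, so it cannot have size $<\lambda$.
Hence $|G|=\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mt}]
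Apply Theorem~\ref{main} to the blocks of Lemma~\ref{block}. Their sizes, at most
$2^{\aleph_0}$ and $\mu$ respectively, are below $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ags}]
The cardinal $\lambda$ is singular, since $\kappa<\lambda_0$. If
$\theta<\lambda$, then $\theta<\lambda_i$ for some $i$, and $\diamondsuit_{S_i}$
gives $2^\theta\leq\lambda_i<\lambda$. So $\lambda$ is a strong limit. Now
Theorem~\ref{mt}(2), with $\mu=\lambda_0$ and $S=S_0$, gives a counterexample
which is $\lambda_0$-free, hence $\chi$-free.
\end{proof}

\begin{corollary}
\begin{enumerate}
\item[(1)] In ZFC, $\Pr_\lambda$ fails for $\lambda=\beth_\omega$ and for
$\lambda=\beth_{\omega_1}$.
\item[(2)] If $\mathbf V=\mathbf L$, then for every singular $\lambda$ and every
uncountable $\chi<\lambda$ there is a $\chi$-free counterexample to
$\Pr_\lambda$.
\end{enumerate}
\end{corollary}

\begin{proof}
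The cardinals in (1) are singular strong limits with no inaccessible cardinal
below them, so Theorem~\ref{mt}(1) applies. If $\mathbf V=\mathbf L$, then GCH
holds, there is no measurable cardinal \cite{Scott}, and every successor
cardinal $\mu>\aleph_0$ carries a non-reflecting stationary
$S\subseteq S^\mu_{\aleph_0}$ with $\diamondsuit_S$ \cite{Jensen}. Apply
Theorem~\ref{mt}(2) with $\mu=\chi^+$.
\end{proof}

Part (2) of the corollary contains \cite[Theorem 0.1]{AGS}.

\begin{remark}
We did not use hypothesis (d) of Theorem~\ref{ags}, nor the form
$\lambda_i=\mu_i^+$, nor the uncountability of $\kappa$. The diamonds on $S_i$
for $i>0$ served only to make $\lambda$ a strong limit. Like
Theorem~\ref{ags}, our results do not assert that the small subgroups of $G$ are
torsionless. In our examples they need not be, since $G$ contains a copy of $B$.
\end{remark}

\end{document}
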